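\documentclass[reqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\CI}{CI}
\DeclareMathOperator{\AND}{AND}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hc}{\overline{h}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rmd}{\,\mathrm{d}}

\title{Short proofs of the trade-off between\\ information complexity and error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dagan, Filmus, Hatami and Li bounded the information that two players save when they
may err with probability $\eps$. We give short, self-contained proofs of their bounds.
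\begin{itemize}
\item For every function and prior with positive information complexity, the saving is
$\Omega(h(\eps))$ and $O(h(\sqrt{\eps}))$, where $h$ is the binary entropy. The explicit
constants improve along the way.
\item For the two-bit AND function the saving is $\Theta(h(\eps))$. The original proof
rests on the optimality of the buzzer protocol and on a stability theorem for it. We
replace both by one integral formula and Jensen's inequality. The optimality of the buzzer
protocol is the case $\eps=0$ of our argument.
\end{itemize}
\end{abstract}

\section{Introduction}

Information complexity measures how much two players must learn about each other's inputs
in order to compute a function. One of its most precise applications is due to Braverman,
Garg, Pankratov and Weinstein~\cite{BGPW}. Building on work of Ma and Ishwar~\cite{MI}, they
found the zero-error information complexity of the two-bit AND function, and deduced that
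set disjointness requires about $0.4827n$ bits of communication as the error tends to zero.
They also asked how these quantities depend on the error.

\paragraph{The value of an error:}
Let $\IC_\mu(f,\eps)$ be the information complexity of $f$ under the prior $\mu$, when the
error is at most $\eps$ on every input. Dagan, Filmus, Hatami and Li~\cite{DFHL} proved that
if $\IC_\mu(f,0)>0$, then as $\eps\to0$,
\begin{equation}\label{eq:general}
\Omega(h(\eps))\le \IC_\mu(f,0)-\IC_\mu(f,\eps)\le O(h(\sqrt\eps)).
\end{equation}
Their hardest theorem closes this gap for AND: if $\mu(00),\mu(01),\mu(10)>0$, then
\begin{equation}\label{eq:and}
\IC_\mu(\AND,0)-\IC_\mu(\AND,\eps)=\Theta(h(\eps)).
\end{equation}
Their sharp bounds for set disjointness are built on \eqref{eq:and}. Li~\cite{Li} later
gave a simpler proof of the first inequality in \eqref{eq:general} for product priors. We
know of no earlier simplification for general priors, or of \eqref{eq:and}.

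\subsection{Our contributions}

We prove \eqref{eq:general} and \eqref{eq:and} at full strength, including the claims on
explicit and uniform constants. These are Theorems 2.2, 2.5 and 2.7 of~\cite{DFHL}, in the
numbering of the first arXiv version. We assume only textbook facts from information
theory and analysis. We do not revisit the applications to set disjointness.

\paragraph{The AND function:}
The proof in~\cite{DFHL} starts from the optimality of the buzzer protocol of~\cite{BGPW}.
That result was itself obtained by a computer-assisted verification of a local concavity
condition, later completed by Filmus, Hatami, Li and You~\cite{FHLY}. The proof then
reparametrizes protocols as walks on product distributions and establishes a stability
theorem by comparing second derivatives. Finally it completes an erring protocol to an
exact one, and bootstraps the cost of the completion against the stability theorem.

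Our proof needs none of these steps. We write entropy as a mixture of the functions
$z\mapsto\min(s,z)$. For large $s$, the resulting quantity is controlled by the convexity
of $(s-U)_+(s-V)_+$ in each variable, where $U$ and $V$ are the posterior odds of the two
input bits. For small $s$, a bound at each leaf suffices.

Several ingredients are old. The buzzer protocol is from~\cite{BGPW}, and the use of
separately concave functions to bound all protocols at once is from~\cite{MI,BGPW}. The
integral formula is an instance of the representation of divergences by Bayes
errors~\cite{LV}. Products of positive parts are familiar test functions in the study of
separately convex hulls; see for example~\cite{MP}. Our bound for small $s$ plays the role
of the stability theorem of~\cite{DFHL}.

\paragraph{Arbitrary functions:}
We keep two ideas of~\cite{DFHL}: to save information, a player occasionally runs the
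protocol on a false input; to limit the saving, an erring protocol is completed to an exact
one. For the first, we pass to a weak limit of leaf distributions (such limits are discussed
in~\cite{FHLY}). A one-line entropy inequality, similar in spirit to the one used
in~\cite{Li}, then replaces the original conditional entropy estimates and binary search.
For the second, we test membership in a single rectangle instead of testing the inputs one
at a time.

\subsection{Preliminaries}

\subsubsection{Notation and basic estimates}

Logarithms are natural. The theorems do not depend on this choice, since a change of base
rescales $h$ and all information quantities alike. We write $z_+=\max(z,0)$ and
$\hc(z)=h(\min(z,1/2))$. The function $\hc$ is concave and non-decreasing on $[0,\infty)$.

For a non-negative vector or matrix $w$, let $|w|$ be the sum of its entries, and let
\[
\eta(w)=\sum_{k:\,w_k>0} w_k\log\frac{|w|}{w_k}
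\]
be its unnormalized entropy. The function $\eta$ is continuous, concave, non-decreasing in
every entry, and homogeneous: $\eta(cw)=c\,\eta(w)$ for $c\ge0$. Concavity and homogeneity
give superadditivity, $\sum_t\eta(w_t)\le\eta(\sum_t w_t)$. Appending an entry $z$ to $w$
increases $\eta$ by exactly $\eta(|w|,z)$. Finally $h(\eps)=\eta(1-\eps,\eps)$, so that
$\eta(1,\eps)\le 2h(\eps)$ for $\eps\le1/2$.

\subsubsection{Information complexity}

Let $f\colon\cX\times\cY\to\cZ$ be a function on a finite domain of size
$N=|\cX\times\cY|$, and let $\mu$ be a distribution on this domain. If $\Pi$ is the
transcript of a randomized protocol $\pi$ on the input $XY\sim\mu$, then the
\emph{information cost} of $\pi$ is
\[
\IC_\mu(\pi)=I(X;\Pi\mid Y)+I(Y;\Pi\mid X).
\]
The output of $\pi$ is determined by its transcript. We say that $\pi$ \emph{performs}
$[f,\eps]$ if it errs with probability at most $\eps$ on every input, including those
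outside $\supp\mu$. The infimum of the costs of such protocols is $\IC_\mu(f,\eps)$. If
the error is only required to be at most $\eps$ on average over $\mu$, then the infimum is
denoted by $\IC_\mu(f,\mu,\eps)$.

We may assume that a protocol is a finite tree using only private randomness. Indeed, the
vector consisting of the cost and the $N$ error probabilities is an average over the public
string. By Carath\'eodory's theorem it is also an average over finitely many strings, and
Alice can sample one of these and announce it at no cost.

\subsubsection{Protocols as families of matrices}

The probability of visiting a node $t$ on the input $xy$ has the form
\[
p_t(xy)=a_t(x)\,b_t(y),
\]
where $a_t(x)$ is the probability that Alice's randomness is consistent with the path to
$t$, and similarly for $b_t(y)$. If Alice speaks at $t$, then the vectors $a_{t'}$ of the
children of $t$ sum to $a_t$, while $b_{t'}=b_t$. The situation for Bob is symmetric. Sums
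over $t$ range over the leaves, so $\sum_t p_t(xy)=1$ for every $xy$.

For a non-negative matrix $m$, let $\Phi(m)$ be the sum of $\eta$ over all rows and all
columns of $m$. Thus $\Phi(\mu)=H(Y|X)+H(X|Y)\le\log N$. Put $m_t=\mu\cdot p_t$, the
entrywise product. The \emph{concealed information} of $\pi$ is
\begin{equation}\label{eq:CI}
\CI_\mu(\pi):=\Phi(\mu)-\IC_\mu(\pi)=H(Y|X\Pi)+H(X|Y\Pi)=\sum_t\Phi(m_t).
\end{equation}

\section{Main Results}

\subsection{Arbitrary functions}

Call two distinct inputs \emph{adjacent} if they lie in a common row or column.

\begin{theorem}\label{thm:upper}
If $\IC_\mu(f,0)>0$, then there is $\tau>0$ such that
\begin{equation}\label{eq:upper}
\IC_\mu(f,\eps)\le\IC_\mu(f,0)-\tau h(\eps)\qquad\text{for all }0\le\eps\le N^{-1/\tau}.
\end{equation}
In each of the following cases, \eqref{eq:upper} holds with the stated value of $\tau$.
\begin{description}
\item[Non-constant case:] There are adjacent $i,j\in\supp\mu$ with $f(i)\ne f(j)$. Here
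$\tau=\frac12\min\{\mu(i),\mu(j)\}$.
\item[AND case:] There are $x_0y_0,x_0y_1,x_1y_0\in\supp\mu$ with
$f(x_0y_0)=f(x_0y_1)=f(x_1y_0)\ne f(x_1y_1)$. Here
$\tau=\frac14\min\{\mu(x_0y_0),\mu(x_0y_1),\mu(x_1y_0)\}$.
\end{description}
\end{theorem}

These values exceed those of~\cite{DFHL}, which are $\mu(i)^2\mu(j)/64$ and
$\mu(x_0y_0)^2\min\{\mu(x_0y_1),\mu(x_1y_0)\}/128$. The next theorem appears there with
$4N$ in place of $2N$.

\begin{theorem}\label{thm:lower}
For all $f$, $\mu$ and $\eps$, we have
$\IC_\mu(f,\eps)\ge\IC_\mu(f,0)-2N\hc(\sqrt\eps)$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:general}.

\subsection{The AND function}

\begin{theorem}\label{thm:and}
Let $\mu$ be a distribution on $\{0,1\}^2$ with $\mu(00),\mu(01),\mu(10)\ge\alpha>0$.
\begin{itemize}
\item[(i)] There are $c,C,\eps_0>0$, depending only on $\alpha$, such that for
$0\le\eps\le\eps_0$,
\[
c\,h(\eps)\le\IC_\mu(\AND,0)-\IC_\mu(\AND,\eps)\le C\,h(\eps).
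\]
\item[(ii)] If $\mu$ has full support, then
$\IC_\mu(\AND,\mu,0)-\IC_\mu(\AND,\mu,\eps)=\Theta(h(\eps))$ as $\eps\to0$.
\end{itemize}
\end{theorem}

The first inequality in (i) is the AND case of Theorem~\ref{thm:upper}. The second is
proved in Section~\ref{sec:and}. Part (ii) follows from (i). With $\beta=\min_{xy}\mu(xy)$,
we have $h(\eps/\beta)\le h(\eps)/\beta$ and
\[
\IC_\mu(\AND,\eps/\beta)\le\IC_\mu(\AND,\mu,\eps)\le\IC_\mu(\AND,\eps),
\]
and the three terms coincide at $\eps=0$.

\section{Proofs for general functions}\label{sec:general}

\subsection{Proof of Theorem~\ref{thm:upper}}

\paragraph{A limiting protocol.}
Let $\cP$ be the compact set of non-negative rank-one matrices $p$ such that $|p|=1$ and
$f$ is constant on the support of $p$. Note that this support is a rectangle. A zero-error
protocol defines a measure of total mass $N$ on $\cP$, which places mass $|p_t|$ at
$p_t/|p_t|$ for each leaf with $p_t\neq0$. The integral of a homogeneous function $F$
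against this measure is $\sum_tF(p_t)$.

Take zero-error protocols $\pi_n$ with $\IC_\mu(\pi_n)\to\IC_\mu(f,0)$. After passing to a
subsequence, their measures converge weakly to a measure $\lambda$ on $\cP$. By
\eqref{eq:CI},
\[
\int\Phi(\mu\cdot p)\rmd\lambda=\Phi(\mu)-\IC_\mu(f,0),\qquad
\int p(i)\rmd\lambda=1\quad\text{for every input }i.
\]
For adjacent $i,j\in\supp\mu$, define
\[
q(i,j)=\int p(i)\,1_{[p(j)=0]}\rmd\lambda .
\]

\paragraph{The gain from a false input.}
Fix such $i,j$, say $i=x_0y$ and $j=x_1y$ (the case of a common row is symmetric). Let
$\beta=\min\{\mu(i),\mu(j)\}$. Modify $\pi_n$ as follows: when Alice holds $x_1$, she
privately replaces it by $x_0$ with probability $\eps$. The new protocol performs
$[f,\eps]$. Its leaf matrices are $Tp_t$, where the linear map $T$ replaces row $x_1$ by
$(1-\eps)$ times row $x_1$ plus $\eps$ times row $x_0$. Letting $n\to\infty$ in
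\eqref{eq:CI} gives
\[
\IC_\mu(f,\eps)\le\Phi(\mu)-\int\Phi(\mu\cdot Tp)\rmd\lambda.
\]
We claim that every $p\in\cP$ satisfies
\[
\Phi(\mu\cdot Tp)\ge(1-\eps)\Phi(\mu\cdot p)+\beta h(\eps)\,p(i)\,1_{[p(j)=0]}.
\]
Indeed, $\mu\cdot Tp\ge(1-\eps)\mu\cdot p$ entrywise, and $\Phi$ is monotone and
homogeneous. If $p(j)=0$, then the entrywise inequality survives raising the entry $j$ of
$(1-\eps)\mu\cdot p$ from $0$ to $\eps\beta p(i)$. Column $y$ already had mass at least
$(1-\eps)\beta p(i)$, so its entropy increases by at least
$\eta((1-\eps)\beta p(i),\eps\beta p(i))=\beta p(i)h(\eps)$. This proves the claim.

Integrating the claim, we obtain
\[
\IC_\mu(f,\eps)\le\IC_\mu(f,0)+\eps\log N-\beta q(i,j)h(\eps).
\]
For $\eps\le N^{-1/\tau}$ we have $\eps\log N\le\tau\eps\log(1/\eps)\le\tau h(\eps)$.
Hence \eqref{eq:upper} holds whenever $0<\tau\le\beta q(i,j)/2$.

\paragraph{Choosing the pair.}
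In the non-constant case no $p\in\cP$ is positive at both $i$ and $j$, so $q(i,j)=1$. In
the AND case no $p\in\cP$ is positive at both $x_0y_1$ and $x_1y_0$, as it would then be
positive at $x_1y_1$. So $q(x_0y_0,x_0y_1)+q(x_0y_0,x_1y_0)\ge1$, and one of the two terms
is at least $1/2$.

For the general statement, it remains to show that $\IC_\mu(f,0)=0$ if all the $q(i,j)$
vanish. In that case, for $\lambda$-almost every $p$, positivity of $p$ propagates along
adjacent pairs in $\supp\mu$. Let $\Gamma$ be a connected component of $\supp\mu$ under
adjacency. Since $\int p(i)\rmd\lambda=1$ for $i\in\Gamma$, some $p\in\cP$ is positive on
all of $\Gamma$. Therefore $f$ is constant on the rectangle spanned by $\Gamma$.

Distinct components use disjoint rows and disjoint columns. Let each player announce the
component, if any, that meets his or her row or column. If they name the same component,
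they know the value of $f$; otherwise they exchange inputs. This protocol never errs. On
$\supp\mu$ each player can predict the whole transcript, so its cost is zero. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\pi$ perform $[f,\eps]$. For a leaf $t$ with $p_t\neq0$, let $M_t$ be the largest
entry of $p_t$. Let $e_t$ be its largest entry at an input on which the output of $t$ is
wrong, or $0$ if there is no such input. Then $\sum_tM_t\le N$ and $\sum_te_t\le N\eps$.
Write $p_t(xy)=M_t\,a(x)b(y)$ with $\max a=\max b=1$, and put
\[
\theta=\sqrt{e_t/M_t},\qquad R_t=\{x:a(x)>\theta\}\times\{y:b(y)>\theta\}.
\]
On $R_t$ we have $p_t>e_t$, so the output of $t$ is correct there. Off $R_t$ we have
$p_t\le M_t\theta=\sqrt{e_tM_t}$.

On reaching $t$, let each player announce whether his or her input lies in the
corresponding side of $R_t$. If both do, they keep the output of $t$; otherwise they
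exchange inputs. This gives a zero-error protocol $\pi'$. Let $Z=XY$ if $XY\notin R_\Pi$,
and $Z=*$ otherwise. The transcript of $\pi'$ is a function of $\Pi$ and $Z$, so
$\IC_\mu(\pi')\le\IC_\mu(\pi)+2H(Z)$. By Cauchy--Schwarz, every input $i$ satisfies
\[
\Pr[Z=i]\le\mu(i)\sum_t\sqrt{e_tM_t}\le\mu(i)N\sqrt\eps.
\]
Since $Z$ is determined by the $N$ indicators $1_{[Z=i]}$, the concavity of $\hc$ gives
\[
H(Z)\le\sum_i\hc\bigl(\mu(i)N\sqrt\eps\bigr)\le N\hc(\sqrt\eps).
\]
Thus $\IC_\mu(f,0)\le\IC_\mu(\pi)+2N\hc(\sqrt\eps)$, as required. \qed

\section{The analysis of the AND function}\label{sec:and}

It remains to prove the second inequality of Theorem~\ref{thm:and}(i). Assume
$\eps\le1/2$, and put
\[
u=\frac{\mu(10)}{\mu(00)},\qquad v=\frac{\mu(01)}{\mu(00)},\qquad r=\max(u,v)\ge\alpha.
\]
In this section, probabilities and expectations refer to a run of the protocol \emph{on
the input $00$}. At a node $t$ of this run, the posterior odds are
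\[
U_t=\frac{m_t(10)}{m_t(00)}=u\,\frac{a_t(1)}{a_t(0)},\qquad
V_t=\frac{m_t(01)}{m_t(00)}=v\,\frac{b_t(1)}{b_t(0)}.
\]
They equal $u,v$ at the root. We write $U,V$ for their values at the final leaf.

Let $G(z)=\eta(1,z)$, an increasing concave function with $G(0)=0$. For $z>0$, splitting
the integral at $s=z$ shows that
\begin{equation}\label{eq:mixture}
G(z)=\log(1+z)+z\log(1+1/z)=\int_0^\infty\min(s,z)\rmd\rho(s),\qquad
\text{where }\rmd\rho(s)=\frac{\mathrm{d}s}{s(1+s)}.
\end{equation}

Of the two rows and two columns of $m_t$, those containing $00$ contribute exactly
$\mu(00)\,\Ex[G(U)+G(V)]$ to \eqref{eq:CI}, as leaves with $m_t(00)=0$ contribute nothing.
Suppose that $\pi$ performs $[\AND,\eps]$, and consider the row or the column containing
$11$. By superadditivity, the leaves with output $0$ contribute at most $\eta(1,\eps)$ to
it, and those with output $1$ contribute at most $\eta(\eps,1)$. Hence
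\begin{equation}\label{eq:reduce}
0\le\CI_\mu(\pi)-\mu(00)\,\Ex[G(U)+G(V)]\le4\eta(1,\eps).
\end{equation}
We will compare $\Ex[G(U)+G(V)]$ with the finite number
\[
J=\int_0^\infty\psi(s)\rmd\rho(s),\qquad\text{where }
\psi(s)=\begin{cases}s&\text{if }s\le r,\\ u+v-uv/s&\text{if }s\ge r.\end{cases}
\]

\subsection{The buzzer protocol}

\begin{lemma}\label{lem:buzzer}
$\IC_\mu(\AND,0)\le\Phi(\mu)-\mu(00)J$.
\end{lemma}

\begin{proof}
Consider the following discrete version $\pi_n$ of the buzzer protocol of~\cite{BGPW}.
\begin{framed}
\begin{itemize}
\item If Alice holds $0$, she privately draws $S_A$ with $\Pr[S_A>s]=\min(1,u/s)$.
If she holds $1$, she sets $S_A=\infty$. Bob chooses $S_B$ likewise, with $v$ in place
of $u$.
\item For $k=1,\dots,n^2$, Alice says whether $S_A\le k/n$, and then Bob says whether
$S_B\le k/n$. At the first ``yes'' they stop and output $0$.
\item If nobody says ``yes'', they exchange inputs.
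\end{itemize}
\end{framed}
This protocol never errs. After Alice has said ``no'' $k$ times, her odds are
$\max(u,k/n)$, and similarly for Bob. Run all the $\pi_n$ on $00$ with the same $S_A,S_B$,
which are almost surely finite and distinct. If $S_B<S_A$, then for large $n$ Bob stops
the protocol in round $\lceil nS_B\rceil$, so $U\to\max(u,S_B)$. If $S_A<S_B$, then
likewise $V\to\max(v,S_A)$. As $S_A\ge u$ and $S_B\ge v$, the limit in both cases is
\[
L=\max\{r,\min(S_A,S_B)\}.
\]
Now $\Pr[L>z]$ equals $1$ for $z<r$ and $uv/z^2$ for $z\ge r$. Integrating over $z\in[0,s]$
gives $\Ex\min(s,L)=\psi(s)$, and so $\Ex G(L)=J$ by \eqref{eq:mixture}. By
\eqref{eq:reduce} and Fatou's lemma, $\liminf_n\CI_\mu(\pi_n)\ge\mu(00)J$.
\end{proof}

\subsection{Lower bound for protocols with error}

\begin{lemma}\label{lem:converse}
There is a constant $C=C(\alpha)$ such that every protocol $\pi$ performing $[\AND,\eps]$
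satisfies $\IC_\mu(\pi)\ge\Phi(\mu)-\mu(00)J-C\,h(\eps)$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,\alpha]$, depending only on $\alpha$, with
$2G(\delta)\le\log(1+\alpha)$. Define
\[
W=\min\{U,V,UV/\delta\},\qquad D(s)=\min(s,U)+\min(s,V),
\]
so that $G(U)+G(V)=\int_0^\infty D\rmd\rho$. We split this integral at $r$.

\medskip\noindent\textbf{Small $s$.} At every leaf,
\begin{equation}\label{eq:small}
\int_0^r D(s)\rmd\rho(s)\le\int_0^r\bigl(\psi(s)+\min(s,W)\bigr)\rmd\rho(s).
\end{equation}
Indeed, if $\max(U,V)\ge\delta$, then $W=\min(U,V)$ and $D(s)\le s+\min(s,W)$. Otherwise
the left-hand side is at most $2G(\delta)\le\log(1+r)=\int_0^r\psi\rmd\rho$.

\medskip\noindent\textbf{Large $s$.} Fix $s\ge r$. Expanding
$(s-\min(s,U))(s-\min(s,V))$ gives the identity
\begin{equation}\label{eq:identity}
D(s)=s-\frac{(s-U)_+(s-V)_+}{s}+\frac{\min(s,U)\min(s,V)}{s}.
\end{equation}
Since $s\ge\delta$, the last term is at most $\min(s,W)$.

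For the middle term, suppose that Alice speaks at a node $t$. The run moves to the child
$t'$ with probability $a_{t'}(0)/a_t(0)$. Then $V_t$ does not change, and the expected new
value of $U_t$ is
\[
u\sum_{t':\,a_{t'}(0)>0}\frac{a_{t'}(1)}{a_t(0)}\le U_t.
\]
The function $z\mapsto(s-z)_+$ is convex and non-increasing. So by Jensen's inequality,
$(s-U_t)_+(s-V_t)_+$ does not decrease in expectation. The same holds when Bob speaks, and
hence $\Ex[(s-U)_+(s-V)_+]\ge(s-u)(s-v)$. As $s-(s-u)(s-v)/s=\psi(s)$, we get from
\eqref{eq:identity} that
\begin{equation}\label{eq:large}
\Ex D(s)\le\psi(s)+\Ex\min(s,W)\qquad\text{for }s\ge r.
\end{equation}

Together, \eqref{eq:small}, \eqref{eq:large}, \eqref{eq:mixture} and the concavity of $G$
yield
\begin{equation}\label{eq:together}
\Ex[G(U)+G(V)]\le J+\Ex G(W)\le J+G(\Ex W).
\end{equation}

\medskip\noindent\textbf{The error.} At a leaf with output $1$, use $W\le U$ and
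$p_t(00)U_t=u\,p_t(10)$. At a leaf with output $0$, use $W\le UV/\delta$ and
$p_t(00)U_tV_t=uv\,p_t(11)$. Since $\pi$ errs with probability at most $\eps$ on each of
$10$ and $11$,
\begin{equation}\label{eq:error}
\mu(00)\,\Ex W\le\mu(00)\Bigl(u+\frac{uv}{\delta}\Bigr)\eps\le K\eps,\qquad
\text{where }K=1+\frac1{\alpha\delta}.
\end{equation}
Therefore $\mu(00)G(\Ex W)\le\eta(\mu(00),K\eps)\le K\eta(1,\eps)$. By \eqref{eq:reduce}
and \eqref{eq:together},
\[
\CI_\mu(\pi)\le\mu(00)J+(K+4)\eta(1,\eps)\le\mu(00)J+2(K+4)h(\eps).\qedhere
\]
\end{proof}

Lemmas~\ref{lem:buzzer} and~\ref{lem:converse} give
$\IC_\mu(\AND,\eps)\ge\IC_\mu(\AND,0)-C\,h(\eps)$, which completes the proof of
Theorem~\ref{thm:and}.

\section{Open problems and concluding remarks}

\begin{itemize}
\item At $\eps=0$ the two lemmas show that $\IC_\mu(\AND,0)=\Phi(\mu)-\mu(00)J$. This
recovers the optimality of the buzzer protocol for internal information
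cost~\cite{BGPW,FHLY}, whenever $\mu(00),\mu(01),\mu(10)>0$.

\item With a more careful choice of $\delta$, the constant $C$ in Theorem~\ref{thm:and}(i)
can be taken to be $28$, independently of $\alpha$. Let $\delta=r^2/(4(1+r))$, so that
$\delta\le r$. Since $G'(z)=\log(1+1/z)\le1/\sqrt{z(1+z)}$, we have
$G(\delta)\le2\operatorname{arsinh}\sqrt\delta=\log(1+r)$. Also $zG'(z)$ is increasing, so
$G$ is convex as a function of $\log z$. Hence if $U,V<\delta$, then
\[
G(U)+G(V)\le G(\delta)+G(UV/\delta)\le\log(1+r)+G(W).
\]
Using this in the second case of \eqref{eq:small} gives \eqref{eq:together} with
$2G(\Ex W)$ in place of $G(\Ex W)$. Since $\mu(00)(1+r)\le1$, \eqref{eq:error} now holds
with $K=5$. Thus $C=2(2\cdot5+4)=28$ works.

\item Dagan et al.\ ask whether the saving is $\Theta(h(\eps))$ for every $f$ and $\mu$
with $\IC_\mu(f,0)>0$. Our argument does not settle this. It uses the fact that, for AND,
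the part of the concealed information that matters is a sum of functions of one variable.
It would be interesting to find a substitute for \eqref{eq:identity} on larger domains.
\end{itemize}

\end{document}
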